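\documentclass{amsart}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fu}{{\mathfrak u}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

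\begin{document}

\title{Maximal subalgebras of affine Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the maximal subalgebras of untwisted and twisted affine Kac--Moody algebras, and of their derived algebras, without assuming regularity or compatibility with any grading. Every infinite-dimensional maximal subalgebra of an affine algebra turns out to be graded in a suitable loop realization. The remaining ones are two-dimensional. They come from irregular connections on $\CC^*$ and exist in every type.

As an application, we describe the maximal regular subalgebras of all affine algebras in terms of half-spaces and prime index sublattices of the root lattice.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine all maximal subalgebras of a complex affine Kac--Moody algebra $\fg$, untwisted or twisted.

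A subalgebra is \emph{regular} if it is normalized by a Cartan subalgebra. Felikson, Retakh and Tumarkin~\cite{FRT} classified regular affine subalgebras by listing maximal root subsystems, and related these to sublattices of the root lattice. Their lists were amended by Roy and Venkatesh~\cite{RV}, who found the maximal closed subsystems of real roots. Real roots do not determine a regular subalgebra. For untwisted $\fg$, Habib, Kus and Venkatesh~\cite{HKV} classified the regular subalgebras with a symmetric set of roots, and the maximal ones among them. In a related direction, Barnea, Shalev and Zelmanov~\cite{BSZ} determined maximal graded subalgebras. All of these results concern subalgebras compatible with a grading of $\fg$. We remove this hypothesis altogether.

Our main result is Theorem~\ref{main}. It says that a maximal subalgebra of $\fg$ is of one of five kinds: the derived algebra $\fg'$; a maximal parabolic subalgebra; an affine subalgebra obtained by the substitution $t\mapsto t^p$ with $p$ prime; the affinization of a maximal $\tau$-stable subalgebra of a finite-dimensional simple Lie algebra, where $\tau$ is an automorphism of finite order; or a two-dimensional subalgebra spanned by the center and an irregular connection. The first four kinds are familiar from the graded theory, and the point is that no other infinite-dimensional ones exist. The fifth kind has no graded counterpart. We construct it explicitly in every type (Theorem~\ref{exist}). We also classify the maximal subalgebras of $\fg'$ (Theorem~\ref{derived}).

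For regular subalgebras the answer takes the same form as the theorem of Borel and de Siebenthal~\cite{BdS}, see Theorem~\ref{regular}. This extends the classification of maximal symmetric regular subalgebras in~\cite{HKV} to twisted algebras and to non-symmetric subalgebras.

Since a general subalgebra has no root system, we work with its ring of traces instead. This idea is borrowed from strong approximation for linear groups~\cite{W} and from the theory of polynomial identities~\cite{Row}. The other tools are the Bruhat--Tits fixed point theorem and Pianzola's theorem on torsors over $\CC^*$~\cite{P}.

Two parts of the answer are not in the form of a list. Subalgebras of the fourth kind fall into finitely many conjugacy classes, which we parametrize by finite-dimensional data (Proposition~\ref{classes}) but tabulate only in the regular case. Subalgebras of the fifth kind are described by a necessary and sufficient condition rather than by normal forms.

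Section~\ref{loops} fixes notation and collects facts on loop algebras. Sections~\ref{bounded} and~\ref{traces} contain the two main reductions. The classification is carried out in Section~\ref{class}, and Section~\ref{reg} applies it to regular subalgebras.

\section{Loop algebras and connections}
\label{loops}

Put $R=\CC[t^{\pm1}]$ and $F=\CC(t)$. A dot denotes the derivation $t\,\frac{d}{dt}$. Let $\fs$ be a simple Lie algebra of finite dimension $n$, let $\tau$ be an automorphism of $\fs$ of finite order, and let $\fa\subset\fs$ be a $\tau$-stable subalgebra. For $q\in\QQ$ let $\fa(\tau,q)$ be the $e^{2\pi iq}$-eigenspace of $\tau$ in $\fa$, and set
$$
L(\fa,\tau)=\bigoplus_{q\in\QQ}\fa(\tau,q)\,t^q,\qquad
\widehat L(\fa,\tau)=L(\fa,\tau)\oplus\CC K\oplus\CC d .
$$
The Lie algebra $L(\fs,\tau)$ is free of rank $n$ over $R$, and its $R$-valued Killing form $\kappa$ is unimodular. Write $(y|z)$ for the constant term of $\kappa(y,z)$. In $\widehat L(\fs,\tau)$ the element $K$ is central, $[d,y]=\dot y$, and the bracket of two loops is $[y,z]+(\dot y|z)K$. If $\fs$ has type $X_N$ and $\tau$ has order $r$ modulo inner automorphisms, then $\widehat L(\fs,\tau)$ is the affine algebra of type $X_N^{(r)}$~\cite[Chapters~7,~8]{Kac}.

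We fix $\fg=\widehat L(\fs,\sigma)$, where $\sigma$ is a diagram automorphism of order $r$, and put
$$
L=L(\fs,\sigma),\qquad L_F=F\otimes_RL,\qquad \bar\fg=\fg/\CC K=L\oplus\CC d .
$$
Let $\ft$ be the standard Cartan subalgebra of $\fs$ and $\ft_0=\ft^\sigma$. The centralizer of $\ft_0$ in $\fs$ is $\ft$, and the roots of $\fs$ with a given restriction to $\ft_0$ form one $\sigma$-orbit. The Cartan subalgebra of $\fg$ is $\fh=\ft_0\oplus\CC K\oplus\CC d$. We denote the simple roots by $\alpha_0,\dots,\alpha_l$, the root lattice by $Q$, the Weyl group by $W$, and the null root by $\delta=\sum a_i\alpha_i$. Then $\delta(d)=1/r$. The Chevalley generators are $e_i,f_i$, where $e_i=E_it^{q_i}$ with $E_i\in\fs$ and $q_i\in\{0,1/r\}$. The $e_i$ generate $\fn_+$, and $\fb=\fh\oplus\fn_+$. Let $G\subset\Aut\fg$ be the group generated by exponentials of real root vectors.

Both $\fg$ and $\fg'$ are finitely generated, so each of their proper subalgebras lies in a maximal one.

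\begin{lemma}
\label{lift}
(1) Every maximal subalgebra of $\fg$ or of $\fg'$ contains $K$.

(2) Every $R$-linear isomorphism $\varphi\colon L(\fs,\tau)\to L(\fs,\tau')$ is induced by an isomorphism $\widehat L(\fs,\tau)\to\widehat L(\fs,\tau')$.
\end{lemma}

\begin{proof}
(1) If $\fm+\CC K$ is the whole algebra, then $K\in\fg'=[\fm,\fm]\subset\fm$.

(2) (Compare~\cite{CEGP}.) The derivation $\varphi^{-1}d\varphi-d$ is $R$-linear. Since $\kappa$ is unimodular, it equals $\ad x$ for some $x$. The required map is $y\mapsto\varphi(y)+(x|y)K$, $K\mapsto K$, $d+x\mapsto d$.
\end{proof}

We may therefore work in $\bar\fg$, and change the realization by $R$-linear isomorphisms.

For $Y\subsetneq\{0,\dots,l\}$, let $\fp_Y$ be the parabolic subalgebra generated by $\fb$ and the $f_j$ with $j\in Y$.

\begin{lemma}
\label{parab}
Every proper subalgebra containing $\fb$ is some $\fp_Y$, and $\fp_Y$ is the normalizer of $\fp_Y\cap\fg'$. If $|Y|=l$, then $\fp_Y$ is maximal in $\fg$ and $\fp_Y\cap\fg'$ is maximal in $\fg'$.
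\end{lemma}

\begin{proof}
The $\fn_+$-module $\fg/\fp_Y=\fg'/(\fp_Y\cap\fg')$ is locally nilpotent. The invariant form identifies it with the graded dual of $\fu=\fp_Y^\perp$, the ideal of $\fn_+$ generated by the $e_j$ with $j\notin Y$. Its invariants are dual to $\fu/[\fn_+,\fu]$, so they are spanned by the $f_j$ with $j\notin Y$. Hence every nonzero submodule contains a nonzero combination of these $f_j$. All the assertions follow from this and from $[f_j,\alpha_j^\vee]=2f_j$.
\end{proof}

A \emph{connection} on an $R$-module is a $\CC$-linear operator $\nabla$ with $\nabla(fy)=\dot fy+f\nabla y$. A finitely generated module with a connection is free. Indeed, its torsion submodule is $\nabla$-stable, so the annihilator of this submodule is a nonzero ideal stable under $t\frac d{dt}$, and such an ideal contains a monomial. In particular, $\nabla$-stable submodules are direct summands. By a connection on $L$ we always mean an element $\nabla\in d+L$, acting by the bracket of $\bar\fg$.

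The next lemma rests on the following theorem of Pianzola~\cite{P}: \emph{$H^1_{\text{\'et}}(R,\mathcal H)$ is trivial for every reductive $R$-group scheme $\mathcal H$ with connected fibers.}

\begin{lemma}
\label{pairs}
Let $\mathcal L$ be a Lie algebra, free of finite rank over $R$, with $\mathcal L/(t-1)\mathcal L=\fs$. Let $\nabla$ be a connection on $\mathcal L$ which is a derivation, and let $\mathcal N$ be a $\nabla$-stable $R$-subalgebra with fiber $\fa$ at $t=1$. Denote by $H$ the stabilizer of $\fa$ in $\Aut\fs$. Then $(\mathcal L,\mathcal N)$ is $R$-isomorphic to $(L(\fs,\tau),L(\fa,\tau))$ for some $\tau\in H$ of finite order. Two such elements give $R$-isomorphic pairs if and only if their images in $H/H^0$ are conjugate.
\end{lemma}

\begin{proof}
Over any disc in $\CC^*$, parallel transport identifies $(\mathcal L,\mathcal N)$ analytically with the constant pair $(\fs,\fa)$. So the scheme of isomorphisms between these two pairs is smooth and surjective over $\operatorname{Spec}R$, and is an $H$-torsor. Thus $(\mathcal L,\mathcal N)$ is classified by an element of $H^1(R,H)$.

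The set $H^1(R,H/H^0)$ consists of the conjugacy classes of $H/H^0$. Every component of $H$ contains an element $\tau$ of finite order, and $(L(\fs,\tau),L(\fa,\tau))$ defines a torsor lying over the class of $\tau$. The fiber of $H^1(R,H)\to H^1(R,H/H^0)$ through this torsor is a quotient of $H^1(R,{}_\tau H^0)$, where ${}_\tau H^0$ is the twisted group scheme. This group scheme is an extension of a connected reductive one by a unipotent one, and the latter is filtered by vector bundles. Its $H^1$ is trivial by Pianzola's theorem and the vanishing of coherent cohomology on $\operatorname{Spec}R$. Hence $H^1(R,H)\to H^1(R,H/H^0)$ is bijective.
\end{proof}

\section{Bounded subalgebras and parabolic subalgebras}
\label{bounded}

Put $\FF=\CC((t))$ and $L_\FF=\FF\otimes_RL$. A \emph{lattice at $0$} is a finitely generated $\CC[[t]]$-submodule spanning $L_\FF$. Lattices at $\infty$ are defined in the same way, using $t^{-1}$. A subalgebra of $\bar\fg$ is \emph{bounded} at $0$ (at $\infty$) if it preserves a lattice at that point. For $\CC\nabla$ this says that $\nabla$ has a regular singularity. The Chevalley involution of $\fg$ interchanges the two notions.

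Let $\mathcal B$ be the Bruhat--Tits building of the quasi-split adjoint group with Lie algebra $L_\FF$. Each point $v\in\mathcal B$ defines a parahoric subalgebra $\fp_v$, which is a lattice. We use the following standard facts (see~\cite{BT} and~\cite[\S2]{T}, and~\cite{PR} for the comparison with Kac--Moody theory).

\begin{itemize}
\item Each $\fp_v$ is the closure of $g(\fp_Y/\CC K)\cap L$ for some $g\in G$ and some $Y$. The lattice $\Lambda_0$ of series with non-negative exponents corresponds to a vertex $v_0$.
\item The automorphisms of $L_\FF$ that are semilinear with respect to some substitution $t\mapsto at$ act on $\mathcal B$ by isometries, compatibly with $v\mapsto\fp_v$. A bounded set of $\FF$-linear automorphisms moves $v_0$ within a bounded set.
\item A group of isometries of $\mathcal B$ with a bounded orbit has a fixed point.
\end{itemize}

The following lemma is a variant, allowing twisting and derivations, of Stolin's description of maximal orders~\cite{St}.

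\begin{lemma}
\label{BT}
If a subalgebra $M\subset\bar\fg$ is bounded at $0$, then $M\subset g\fp_Y/\CC K$ for some $g\in G$ and some $Y$.
\end{lemma}

\begin{proof}
Let $M$ preserve the lattice $\Lambda$. Each $y\in M$ acts on the finite-dimensional spaces $t^{-k}\Lambda/t^k\Lambda$, so $\exp(\ad y)$ is a well-defined automorphism of $L_\FF$ preserving $\Lambda$. If $y\in cd+L$, this automorphism is semilinear with respect to $t\mapsto e^ct$. Let $\Gamma$ be the group generated by all these exponentials.

Every $\gamma\in\Gamma$ has the form $\gamma'\exp(c\ad d)$ with $\gamma'$ linear over $\FF$. The second factor preserves $\Lambda_0$ and fixes $v_0$. Choose $k$ with $t^k\Lambda_0\subset\Lambda\subset t^{-k}\Lambda_0$. Then $\gamma'\Lambda_0=\gamma\Lambda_0\subset t^{-2k}\Lambda_0$. So the elements $\gamma'$ form a bounded set, and the orbit $\Gamma v_0$ is bounded.

Therefore $\Gamma$ preserves some $\fp_v$. Differentiating in $t^{-k}\Lambda/t^k\Lambda$ for large $k$, we see that $M$ preserves $\fp_v$, and hence preserves $\fp_v\cap L=g(\fp_Y/\CC K)\cap L$. Now apply Lemma~\ref{parab}.
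\end{proof}

\section{Subalgebras and trace rings}
\label{traces}

In this section we prove Proposition~\ref{three}, which takes the place of the root decomposition.

Let $N\subset L$ be a complex subalgebra with $FN=L_F$. Denote by $B\subset\End_RL$ the unital $\CC$-algebra generated by $\ad N$. The \emph{trace ring} of $N$ is the $\CC$-subalgebra $A\subset R$ generated by the traces of elements of $B$. The proof of part (2) below uses a trace identity due to Razmyslov (see~\cite{Row}).

\begin{lemma}
\label{trace}
(1) The $A$-module $AN$ has rank $n$ and lies in a finitely generated $A$-submodule of $L_F$.

(2) There is an $A$-submodule $N_0\subset N$ such that $AN/N_0$ is a torsion module.
\end{lemma}

\begin{proof}
(1) Choose an $F$-basis $y_1,\dots,y_n\in N$ of $L_F$, and put $D=\det\kappa(y_i,y_j)\ne0$. Since $\kappa(N,N)\subset A$, Cramer's rule gives $AN\subset D^{-1}\sum Ay_i$.

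(2) The adjoint representation of $L_F$ is absolutely irreducible, so $FB=\End_FL_F$ by Burnside's theorem. The Capelli polynomial
$$
c(x;z)=\sum_{\pi\in S_{n^2}}\operatorname{sgn}(\pi)\,z_0x_{\pi(1)}z_1x_{\pi(2)}\cdots x_{\pi(n^2)}z_{n^2}
$$
is multilinear and is not an identity of $n\times n$ matrices. Hence the $\CC$-span $C$ of its values on $B$ is a nonzero ideal of $B$. Left multiplication by $b$ on the $n^2$-dimensional space $\End_FL_F$ has trace $n\tr b$, and $c$ is alternating in the $x_i$. Therefore
$$
n\tr(b)\,c(x;z)=\sum_i c(x_1,\dots,bx_i,\dots,x_{n^2};z).
$$
It follows that $AC\subset C$, so $N_0=CN$ is an $A$-submodule of $N$. Its $F$-span is a nonzero ideal of $L_F$, hence is all of $L_F$. Thus $N_0$ also has rank $n$.
\end{proof}

\begin{prop}
\label{three}
Let $\nabla$ be a connection on $L$, and let $N\ne L$ be a $\nabla$-stable complex subalgebra of $L$. Then one of the following holds:

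(a) $RN\ne L$;

(b) $N$ lies in a lattice at $0$ or at $\infty$ which is preserved by $N\oplus\CC\nabla$;

(c) for some $k\ge2$ we have $t^kN=N$ and $L=N\oplus tN\oplus\dots\oplus t^{k-1}N$.
\end{prop}

\begin{proof}
Assume that $RN=L$, and let $A$ be the trace ring of $N$. We have $[\nabla,B]\subset B$ and $t\frac d{dt}\tr b=\tr[\nabla,b]$. So $A$ is stable under $t\frac d{dt}$, and is spanned by the monomials $t^j$ with $j$ in a submonoid of $\ZZ$.

If $A\subset\CC[t]$, then $\CC[[t]]N$ is a lattice by Lemma~\ref{trace}(1), and (b) holds. The case $A\subset\CC[t^{-1}]$ is the same. Otherwise the submonoid contains integers of both signs, so it is a subgroup, and $A=\CC[t^{\pm k}]$ for some $k\ge1$.

In this case let $N_1$ be the largest $A$-submodule of $N$. It is $\nabla$-stable, because $f\nabla y=\nabla(fy)-\dot fy$. By Lemma~\ref{trace}, $AN/N_1$ is a finitely generated torsion module over $A$. It carries the connection $\nabla/k$ in the variable $t^k$, so it is zero. Hence $N=AN$ is a free $A$-module of rank $n$. The map $R\otimes_AN\to L$ is a surjection of free $R$-modules of the same rank, so it is bijective. This is (c), and $k\ge2$ because $N\ne L$.
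\end{proof}

\section{Classification of maximal subalgebras}
\label{class}

\subsection{Maximal subalgebras of $\fg$}

We call a connection $\nabla$ on $L$
\begin{itemize}
\item \emph{irreducible} if $0$ and $L$ are its only stable $R$-submodules;
\item \emph{irregular} if it preserves no lattice at $0$ and no lattice at $\infty$;
\item a \emph{pull-back} if it commutes with an automorphism $\theta$ of $L$ of order $k\ge2$ such that $\theta(ty)=e^{2\pi i/k}\,t\,\theta(y)$.
\end{itemize}
The last condition says that $(L,\nabla)$ descends along $t\mapsto t^k$.

\begin{theorem}
\label{main}
A subalgebra $\fm$ of the affine Kac--Moody algebra $\fg$ is maximal if and only if it is one of the following.

(1) $\fm=\fg'$.

(2) $\fm$ is the image of some $\fp_Y$ with $|Y|=l$ under an automorphism of $\fg$.

(3) For some prime $p$ and some diagram automorphism $\tau$, an isomorphism $\fg\to\widehat L(\fs,\tau^p)$ takes $\fm$ to
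$$
\bigoplus_{q}\fs(\tau,q)\,t^{pq}\oplus\CC K\oplus\CC d\ \cong\ \widehat L(\fs,\tau).
$$

(4) For some automorphism $\tau$ of finite order and some subalgebra $\fa$ that is maximal among proper $\tau$-stable subalgebras of $\fs$, an isomorphism $\fg\to\widehat L(\fs,\tau)$ takes $\fm$ to $\widehat L(\fa,\tau)$.

(5) $\fm=\CC K\oplus\CC\nabla$, where $\nabla$ is an irreducible irregular connection which is not a pull-back.
\end{theorem}

\begin{proof}
Let $\fm$ be maximal and put $M=\fm/\CC K$. If $M\subset L$, we are in case (1). Otherwise $M=N\oplus\CC\nabla$, where $N=M\cap L$ and $\nabla$ is a connection. Such an $M$ is maximal exactly when $N$ is maximal among proper $\nabla$-stable subalgebras of $L$.

Suppose first that $N\ne0$, and apply Proposition~\ref{three}. In case (b), Lemma~\ref{BT} and the Chevalley involution give (2).

In case (a), maximality gives $N=RN$. By Lemmas~\ref{pairs} and~\ref{lift} we may pass to a realization $\widehat L(\fs,\tau)$ in which $N=L(\fa,\tau)$, with $0\ne\fa\ne\fs$. Since $N$ is not an ideal of $L$, its normalizer in $\bar\fg$ is proper, and so equals $M$. Hence $M$ contains the element $d$ of the new realization, and $\fm=\widehat L(\fa,\tau)$. Clearly $\fa$ must be a maximal $\tau$-stable subalgebra. This is (4).

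In case (c), let $p$ be a prime divisor of $k$. Then $\CC[t^{\pm p}]N$ is a proper $\nabla$-stable subalgebra, so $k=p$. We apply Lemma~\ref{pairs} to $N$, regarded as an algebra over $\CC[u^{\pm1}]$ with $u=t^p$, to the connection $\nabla/p$, and to the zero subalgebra. Every component of $\Aut\fs$ contains a diagram automorphism, so $N\cong\bigoplus\fs(\tau,q)u^q$ for a diagram automorphism $\tau$. Extension of scalars gives an $R$-isomorphism $L\to L(\fs,\tau^p)$ taking $N$ to $\bigoplus\fs(\tau,q)t^{pq}$. Again $M$ is the normalizer of $N$ and contains the new $d$. This is (3).

Now suppose that $N=0$, so that $L$ has no nonzero proper $\nabla$-stable subalgebra. Then $\nabla$ is irregular by Lemma~\ref{BT}. It is not a pull-back, since $L^\theta$ would be such a subalgebra. Let $\Gamma\subset\Aut\fs$ be the differential Galois group of $(L_F,\nabla)$, acting on the Lie algebra of solutions. By the Galois correspondence~\cite[Chapter~2]{vdPS}, the $\Gamma$-stable subspaces of $\fs$ correspond to the $\nabla$-stable subspaces of $L_F$, and subalgebras correspond to subalgebras. The subalgebra $\operatorname{Lie}\Gamma\subset\fs$ is $\Gamma$-stable, so it is $0$ or $\fs$. If it were $0$, all solutions would be algebraic, and $\nabla$ would have regular singularities. So $\Gamma$ contains all inner automorphisms, and $\nabla$ is irreducible. This is (5).

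It remains to show that the listed subalgebras are maximal. For (1) this is clear, and for (2) it is Lemma~\ref{parab}. In the other cases, let $N'$ be a proper $\nabla$-stable subalgebra of $L$ containing $N$, where $\nabla=d$ in (3) and (4). We apply Proposition~\ref{three} to $N'$.

For (3), we have $RN=L$ and $t^pN=N$, which excludes (a) and (b). In case (c) we get $0\ne N\subset N'\cap t^pN'$, so $k$ divides $p$. Hence $k=p$, and $N'=N$ because $L=\bigoplus_{j<p}t^jN=\bigoplus_{j<p}t^jN'$.

For (4), note that $\fa\ne0$, since $\tau$ has an eigenvector. So $N'$ contains a nonzero $R$-submodule, which excludes (b) and (c). Thus $RN'$ is a proper graded $R$-subalgebra. It equals $L(\fa',\tau)$ for a proper $\tau$-stable $\fa'\supset\fa$, and so $N'=N$.

For (5), suppose that $N'\ne0$. Then (a) contradicts irreducibility and (b) contradicts irregularity. In case (c), the automorphism acting on $t^jN'$ by $e^{2\pi ij/k}$ shows that $\nabla$ is a pull-back.
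\end{proof}

Diagram automorphisms of the same order are conjugate. So, up to automorphisms, case (3) consists of one embedding $X_N^{(r)}\subset X_N^{(r)}$ for each prime $p\nmid r$, together with the embeddings $X_N^{(p)}\subset X_N^{(1)}$ of twisted algebras in untwisted ones. The classes in case (4) are as follows.

\begin{prop}
\label{classes}
(1) A maximal $\tau$-stable subalgebra $\fa\subset\fs$ is parabolic, or a Levi subalgebra, or semisimple.

(2) Two pairs $(\fa,\tau)$ and $(\fa',\tau')$ give isomorphic embeddings in Theorem~\ref{main}(4) if and only if some $\gamma\in\Aut\fs$ satisfies $\gamma\fa=\fa'$ and $\gamma\tau^{\pm1}\gamma^{-1}\in\tau'H^0$, where $H$ is the stabilizer of $\fa'$.

In particular, the subalgebras in Theorem~\ref{main}(4) form finitely many $\Aut\fg$-orbits.
\end{prop}

\begin{proof}
(1) By maximality, $\fa$ is the normalizer of each of its nonzero $\tau$-stable ideals. In particular it is algebraic. If its unipotent radical is nonzero, then $\fa$ is the normalizer of this radical, and is parabolic by Morozov's theorem~\cite[Ch.~VIII, \S10]{B}. Otherwise $\fa$ is reductive with toral center. If the center is nonzero, then $\fa$ is its centralizer.

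(2) The centroid of the perfect algebra $L$ is commutative. So it consists of $R$-linear maps, and equals $R$ by absolute irreducibility. Hence any isomorphism of loop algebras is semilinear with respect to some $t\mapsto at^{\pm1}$. The substitution $t^q\mapsto e^{cq}t^{\pm q}$ extends to an isomorphism $\widehat L(\fs,\tau)\to\widehat L(\fs,\tau^{\pm1})$, which reduces us to $R$-linear isomorphisms. Evaluation at $t=1$ shows that $\fa$ and $\fa'$ must be conjugate. The rest follows from Lemmas~\ref{pairs} and~\ref{lift}, since $\fm/\CC K$ is the normalizer of $L(\fa,\tau)$.

Finally, $\fs$ has finitely many conjugacy classes of parabolic, Levi and semisimple subalgebras (see~\cite{Dyn}), and each $H/H^0$ is finite.
\end{proof}

\begin{example}
Let $p$ be prime, let $\fa\subset\mathfrak{sl}_{mp}$ consist of the block diagonal matrices with $p$ blocks of size $m$, and let $\tau$ permute the blocks cyclically. The off-diagonal blocks are pairwise non-isomorphic irreducible $\fa$-modules, and the $\tau$-orbit of any one of them generates all the others. So $\widehat L(\fa,\tau)$ is maximal in $A_{mp-1}^{(1)}$. For $m=1$ it is the principal Heisenberg subalgebra of $A_{p-1}^{(1)}$, extended by a derivation.
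\end{example}

\subsection{Two-dimensional maximal subalgebras}

We now show that case (5) always occurs. The proof of irreducibility adapts the degree argument of Mitschi and Singer~\cite{MiS}. Put $S=\CC[t^{\pm1/r}]$. The \emph{degree} of a Laurent polynomial is its largest exponent.

\begin{lemma}
\label{degree}
Let $V=\bigoplus V_i$ be a finite-dimensional space. Let $\psi$ act on $V_i\otimes S$ by $\psi_i\in R$, where each $\psi_i$ has zero constant term and $\deg(\psi_i-\psi_j)\ge3$ for $i\ne j$. Let $c\in\End(V)\otimes S$ have zero diagonal blocks and degree at most $1$. Suppose that
$$
\dot w+\psi w+cw=fw,\qquad 0\ne w\in V\otimes S,\quad f\in R .
$$
Then the leading coefficient of $w$ lies in a single $V_i$, and $\deg w$ is the constant term of $f$.
\end{lemma}

\begin{proof}
Let $m=\deg w$, and choose a component $w_i$ of degree $m$. For every $j$, the expression $(f-\psi_j)w_j=\dot w_j+(cw)_j$ has degree at most $m+1$. Taking $j=i$ gives $\deg(f-\psi_i)\le1$. Hence for $j\ne i$ we have $\deg(f-\psi_j)\ge3$ and $\deg w_j\le m-2$. As $c$ has zero diagonal blocks, $\deg(cw)_i\le m-1$. So $(f-\psi_i-m)w_i$ has degree less than $m$, and $\deg(f-\psi_i-m)<0$.
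\end{proof}

\begin{theorem}
\label{exist}
Choose $h\in\ft_0$ such that $\alpha_0(h),\dots,\alpha_l(h)$ are distinct and nonzero, and put
$$
\nabla=d+(t^4+t^3+t^{-3})\,h+e_0+\dots+e_l .
$$
Then $\CC K\oplus\CC\nabla$ is a maximal subalgebra of $\fg$. Thus $\nabla$ and any element outside $\CC K\oplus\CC\nabla$ generate $\fg$.
\end{theorem}

\begin{proof}
Write $\phi=t^4+t^3+t^{-3}$ and $e=\sum e_i$, and extend $\nabla$ to $S\otimes_RL=\fs\otimes S$. We check the three conditions of Theorem~\ref{main}(5).

The largest and smallest exponents in $\nabla^je_0$ are $q_0+4j$ and $q_0-3j$. So $\nabla$ is irregular.

Suppose that $N\subset L$ is a $\nabla$-stable $R$-submodule of rank $k$, where $0<k<n$. A generator $w$ of $\bigwedge^kN$ satisfies $\nabla w=fw$ for some $f\in R$. We apply Lemma~\ref{degree} to $V=\bigwedge^k\fs$, decomposed into eigenspaces of $h$, with $\psi=\phi h$ and $c=e$. It shows that the largest exponent of $w$ is the constant term of $f$. After the substitution $t\mapsto t^{-1}$, it shows the same for the smallest exponent. So $w=w_0t^m$, and $w_0$ is an eigenvector of every coefficient of $\phi h+e$, in particular of $h$ and of $\sum E_i$.

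These two elements generate a subalgebra containing every $E_i$. The $E_i$ generate $\fs$, because evaluation at $t=1$ maps $\fn_+$ onto $\fs$. So the fiber of $N$ at $t=1$, whose top exterior power is $\CC w_0$, is an ideal of $\fs$. This is impossible, and $\nabla$ is irreducible.

Finally, suppose that $\nabla$ commutes with an automorphism $\theta$ such that $\theta(ty)=\zeta t\,\theta(y)$, where $\zeta\ne1$. Choose $\zeta^{1/r}$ and extend $\theta$ to $\fs\otimes S$. Then $\theta(y)(t)=g(t)\,y(\zeta t)$, where $g\in\End(\fs)\otimes S$ preserves the Killing form, so that $\det g=\pm1$. Commutation with $\nabla$ reads
$$
\dot g+\bigl(\phi(t)\ad h+\ad e(t)\bigr)g-g\bigl(\phi(\zeta t)\ad h+\ad e(\zeta t)\bigr)=0 .
$$
Decompose $V=\End\fs$ into blocks indexed by pairs $(\lambda,\mu)$ of eigenvalues of $\ad h$, and put $\psi_{\lambda\mu}=\lambda\phi(t)-\mu\phi(\zeta t)$. The coefficients of $t^4$ and $t^3$ in $\psi_{\lambda\mu}$ determine $(\lambda,\mu)$, because $\zeta^4\ne\zeta^3$. So Lemma~\ref{degree} applies with $f=0$. It shows that $\deg g=0$ and that the leading coefficient of $g$ lies in a single block. This coefficient is therefore singular, whereas its determinant is the constant term of $\det g=\pm1$. Hence $\nabla$ is not a pull-back.

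The last assertion follows as in Lemma~\ref{lift}(1).
\end{proof}

\subsection{Maximal subalgebras of the derived algebra}

For $y\in L$ and $a\in\CC^*$, we define $y(a)$ and $\dot y(a)$ in $\fs$ using a fixed branch of $t^{1/r}$ near $a$. The answer below parallels the classification of maximal subrings of the coordinate ring of a curve~\cite{MaS}.

\begin{theorem}
\label{derived}
The maximal subalgebras of $\fg'$ are the intersections of $\fg'$ with the subalgebras in Theorem~\ref{main}(2), and the preimages of the following subalgebras of $L=\fg'/\CC K$:

(1) $\{y: y(a)\in\fa\}$, where $a\in\CC^*$ and $\fa$ is a maximal subalgebra of $\fs$;

(2) $\{y: y(b)=\gamma\,y(a)\}$, where $a\ne b$ are in $\CC^*$ and $\gamma\in\Aut\fs$;

(3) $\{y: \dot y(a)=[z,y(a)]\}$, where $a\in\CC^*$ and $z\in\fs$.
\end{theorem}

\begin{proof}
All of these are maximal. For the parabolic ones this is Lemma~\ref{parab}, for (1) it is clear, and in (2) and (3) the quotient of $L$ by the subalgebra is an irreducible module over it.

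Let $M\subset L$ be maximal. If $FM\ne L_F$, then $RM$ has rank less than $n$, and $RM+(t-1)L$ is a proper subalgebra strictly containing $M$. So $FM=L_F$. Let $A$ be the trace ring of $M$. If $A\subset\CC[t]$ or $A\subset\CC[t^{-1}]$, then $M$ is bounded by Lemma~\ref{trace}(1), and Lemma~\ref{BT} applies.

Otherwise $A$ contains an element $u$ with poles at both $0$ and $\infty$. Then $R$ is finite over $\CC[u]$. So $A$ is a noetherian domain of dimension one, and $L$ is a finitely generated $A$-module. We claim that $fL\subset M$ for some nonzero $f\in A$. If $AM=L$, this follows from Lemma~\ref{trace}(2). If not, Nakayama's lemma gives a maximal ideal $J\subset A$ with $AM+JL\ne L$, and then $JL\subset M$ by maximality.

Let $I$ be the largest ideal of $R$ with $IL\subset M$, and put $T=R/I$. Taylor expansion at the zeros of $I$ gives $L/IL\cong\fs\otimes T$. All ideals of this algebra come from ideals of $T$, so $\bar M=M/IL$ contains no nonzero ideal. Let $V$ be a minimal ideal of $\fs\otimes T$. It has dimension $n$, and its centralizer $Z$ has codimension $n$. By maximality, $\bar M+V=\fs\otimes T$. Hence $\bar M\cap Z$ is an ideal, and so is zero. Thus both the dimension and the codimension of $\bar M$ are at most $n$, and $\dim T\le2$.

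If $\dim T=1$, we get (1). If $\dim T=2$, then $\bar M$ is complementary to both $V$ and $Z$. For $T=\CC\times\CC$ it is the graph of an automorphism of $\fs$, which gives (2). For $T=\CC[\epsilon]/(\epsilon^2)$ it is the graph of a derivation, which gives (3).
\end{proof}

\section{Regular subalgebras and root lattices}
\label{reg}

Cartan subalgebras of $\fg$ are conjugate~\cite{PK}, so we consider subalgebras normalized by $\fh$. For $P\subset Q$ containing $0$, put $\fg[P]=\bigoplus_{\alpha\in P}\fg_\alpha$, where $\fg_0=\fh$. In this section, roots may be real or imaginary.

\begin{lemma}
\label{sublattice}
Let $\fa\supset\ft_0$ be a maximal $\sigma$-stable subalgebra of $\fs$ which is not parabolic. Then the roots of $\fm=\widehat L(\fa,\sigma)$ generate a proper sublattice of $Q$, and they form a symmetric set.
\end{lemma}

\begin{proof}
By Proposition~\ref{classes}, $\fa$ is reductive and the Killing form is nondegenerate on it. So the set of roots of $\fm$ is symmetric. Suppose that it generates $Q$. Put $\ft'=\fa\cap\ft$, and identify $\ft$ with $\ft^*$.

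\smallskip
\noindent\textbf{Claim 1.} $\ft'\ne\ft$.

Every $\ft_0$-weight $\beta$ of the nonzero $\fa$-module $\fa^\perp\subset\fs$ is a sum $\gamma_1+\dots+\gamma_k$ of nonzero weights of $\fa$. Choose $\beta$ and the sum with $k$ minimal. If $k>0$, then $\beta\ne0$, and $(\beta|\gamma_i)>0$ for some $i$. The weight $\gamma_i$ is the restriction of a real root of $\fm$, which gives an $\mathfrak{sl}_2$-triple in $\fa$. So $\beta-\gamma_i$ is a weight of $\fa^\perp$, contrary to minimality. Hence $k=0$ and $\fa^\perp\cap\ft\ne0$, which proves the claim.

In particular $r$ is $2$ or $3$, and $\fs$ is simply laced. We normalize its roots to have norm $2$.

\smallskip
\noindent\textbf{Claim 2.} $\ft'=\ft_0$.

Let $\Phi$ be the set of roots of $\fs$ whose restrictions to $\ft_0$ are weights of $\fa$. By Claim~1 and maximality, $\fa$ and $\ft$ generate $\fs$. So $\Phi$ generates the root lattice $Q_\fs$.

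Let $\beta\in\Phi$, and suppose that $(1-\sigma)\beta$ is not orthogonal to $\ft'$. Since $r$ is prime, the roots $\sigma^j\beta$ with $0\le j<r$ have distinct restrictions to $\ft'$. They are all the roots with the same restriction to $\ft_0$ as $\beta$. So $\fa$ contains the root space of one of them, and hence of all of them. The same holds for $-\beta$, and therefore $(1-\sigma)\beta\in\ft'$. It follows that
$$
(1-\sigma)Q_\fs=\Lambda_1\oplus\Lambda_2,\qquad\Lambda_1\subset\ft',\quad\Lambda_2\perp\ft'.
$$

A nonzero vector of $(1-\sigma)Q_\fs$ has height zero. So it is not a root, and its norm is at least $4$. This lattice is generated by the vectors $(1-\sigma)\beta$, where $\beta$ runs over the simple roots not fixed by $\sigma$. These vectors have norm $4$ or $6$, so each lies in $\Lambda_1$ or in $\Lambda_2$. Inspection of the diagrams $A_N$, $D_N$ and $E_6$ shows that they cannot be split into two nonempty mutually orthogonal sets. So one of $\Lambda_1,\Lambda_2$ is zero. If $\Lambda_2=0$, then $\ft=\ft_0+(1-\sigma)\ft\subset\ft'$, contrary to Claim~1. Hence $\Lambda_1=0$, and $\ft'\subset((1-\sigma)\ft)^\perp=\ft_0$.

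\smallskip
By Claim~2, $\sigma$ fixes the Cartan subalgebra $\ft_0$ of $\fa$ pointwise. So it acts on $\fa$ as $\exp(2\pi i\ad h)$ for some $h\in\ft_0$. Then $\alpha(d-h)\in\ZZ$ for every root $\alpha$ of $\fm$, while $\delta(d-h)=1/r$. This contradicts our assumption.
\end{proof}

\begin{theorem}
\label{regular}
The maximal elements among proper $\fh$-stable subalgebras of $\fg$ are $\fg'$ and the subalgebras $\fg[P]$, where either

(i) $P=\{\alpha:\lambda(\alpha)\ge0\}$ for a nonzero additive map $\lambda\colon Q\to\RR$ that vanishes on $l$ linearly independent roots, or

(ii) $P$ is a sublattice of prime index in $Q$ which is generated by roots.

All of them are maximal subalgebras of $\fg$.
\end{theorem}

\begin{proof}
Let $\fm$ be maximal among proper $\fh$-stable subalgebras. If $\fm+\fh=\fg$, then $\fm$ contains all root spaces, and $\fm=\fg'$. Otherwise $\fm\supset\fh$, and then $\fm$ is a maximal subalgebra. We apply Proposition~\ref{three} to $\nabla=d$ and $N=(\fm/\CC K)\cap L$.

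In case (b), using the Chevalley involution, we may assume that $\fm=g\fp_Y$ with $g\in G$. Then $\fm$ contains all but finitely many positive root spaces. Moreover $\fm^\perp\subset\fm$, so of any two opposite real roots at least one is a root of $\fm$. If $e_i\notin\fm$, the reflection in $\alpha_i$ therefore decreases the number of positive real roots missing from $\fm$. So a $W$-conjugate of $\fm$ contains $\fb$, and Lemma~\ref{parab} gives (i).

In case (a), we have $N=RN$, so $\fm=\widehat L(\fa,\sigma)$ for a maximal $\sigma$-stable subalgebra $\fa\supset\ft_0$. Suppose that $\fa$ is parabolic. Then it contains $\ft$, and is the sum of the non-negative eigenspaces of $\ad h$ for some real $h\in\ft_0$. Choose a $\sigma$-stable base of the roots of $\fs$ which is non-negative on $h$. By maximality, $h$ vanishes on all but one of its $l$ orbits under $\sigma$. So (i) holds with $\lambda(\alpha)=\alpha(h)$. If $\fa$ is not parabolic, then by Lemma~\ref{sublattice} the roots of $\fm$ generate a proper sublattice.

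The same conclusion holds in case (c). Indeed, each $t^jN$ is $\fh$-stable, so $e_i\in t^{j_i}N$ for some $j_i$. Also $f_i\in t^{-j_i}N$, since $0\ne[e_i,f_i]\in\ft_0\subset N$. Hence $\fm=\fg[\ker\chi]$, where $\chi\colon Q\to\ZZ/k\ZZ$ is given by $\chi(\alpha_i)=j_i$.

In these last two situations, let $P\ne Q$ be the lattice generated by the roots of $\fm$. Then $\fm=\fg[P]$, and we must show that $P$ has prime index. Grade $\fg$ by $Q/P$, and take $c\ne0$ with $\fg_c\ne0$. By maximality, $\fg$ is the sum of $\fm$ and of the spans of the $j$-fold commutators of elements of $\fg_c$, for $j\ge1$. Since $\fg_{-c}\ne0$, the element $c$ has finite order $k$ and generates $Q/P$, and some commutator of length at least $k-1$ is nonzero. Therefore $\fg_{jc}\ne0$ for $0<j<k$. By the same argument each such $jc$ generates $Q/P$, so $k$ is prime.

Conversely, let $P$ be as in (i) or (ii). We have shown that $\fg[P]\subset\fg[P']$ for some $P'$ as in (i) or (ii) with $\fg[P']$ maximal. If $P$ is as in (i), its roots generate $Q$, so $P'$ is also as in (i). It contains $l$ independent pairs of opposite roots of $P$, so it has the same boundary hyperplane, and $P'=P$. If $P$ is as in (ii), its roots lie in no half-space. So $P'$ is a proper sublattice containing $P$, and again $P'=P$.
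\end{proof}

The sublattices in (ii) are easy to list. Let $p$ be the index.

Suppose that $\delta\notin P$. Then $P=\lambda^{-1}(p\ZZ)$ for some $\lambda\colon Q\to\ZZ$ with $\lambda(\delta)=1$. Using $W$, we may make $\lambda$ dominant. Then
$$
P=\Bigl\{\sum k_j\alpha_j:\ p\mid k_i\Bigr\}\quad\text{for a node $i$ with }a_i=1 .
$$
Every such node and every prime occur, since this lattice is generated by $p\delta$ and the $\alpha_j$ with $j\ne i$. For $p\nmid r$ we obtain the subalgebras of the same type as $\fg$ found in~\cite[Section~3]{FRT}.

Suppose that $\delta\in P$. Then $P/\ZZ\delta$ is a sublattice of prime index generated by roots of the finite root system in $Q/\ZZ\delta$. When that system is reduced, these sublattices are given by deleting a node with prime label from its extended diagram~\cite{BdS}. For $BC_l$ they correspond to the subsystems $C_k+BC_{l-k}$ with $1\le k\le l$.

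Whenever $r\delta\in P$, we have $\fg[P]=\widehat L(\fa,\sigma)$. For untwisted $\fg$, the algebra $\fa$ is a maximal semisimple subalgebra of full rank. For twisted $\fg$, the two rules above give Table~\ref{tab}.

\begin{table}[ht]
\renewcommand\arraystretch{1.3}
\caption{\label{tab}Subalgebras $\fa$ with $\fg[P]=\widehat L(\fa,\sigma)$ maximal, for twisted $\fg$. Here $T_j$ denotes a $j$-dimensional center.}
\begin{tabular}{l|l|l}
\hline
$\fg$ & $\delta\notin P$, $p=r$ & $\delta\in P$\\
\hline
$A_{2l}^{(2)}$ & $B_l$ & $A_{2k-1}+A_{2l-2k}+T_1$, \ $1\le k\le l$\\
$A_{2l-1}^{(2)}$ & $C_l$, \ $D_l$ & $A_{2k-1}+A_{2l-2k-1}+T_1$, \ $1\le k\le l/2$\\
$D_{l+1}^{(2)}$ & $B_k+B_{l-k}$, \ $0\le k\le l/2$ & $D_k+D_{l+1-k}$, \ $2\le k\le l$ \ ($D_1=T_1$)\\
$E_6^{(2)}$ & $F_4$, \ $C_4$ & $D_5+T_1$, \ $A_5+A_1$, \ $3A_2$\\
$D_4^{(3)}$ & $G_2$, \ $A_2$ & $A_2+T_2$, \ $4A_1$\\
\hline
\end{tabular}
\end{table}

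\begin{remark}
A maximal closed subsystem $\Psi$ of real roots is the set of real roots of the subalgebra it generates~\cite[Corollary~11.1.5]{RV}. By Theorem~\ref{regular}, $\Psi$ is therefore the set of real roots in $P\cap-P$ for some $P$ as in (i) or (ii). So the maximal subsystems studied in~\cite{FRT,RV} all arise from this theorem.

In the twisted case, however, maximal subsystems do not detect all maximal regular subalgebras. For example, the real roots of $\widehat L(A_2+T_2,\sigma)\subset D_4^{(3)}$ form a system of type $A_2^{(1)}$ which lies inside one of type $G_2^{(1)}$. Nevertheless this subalgebra is maximal.
\end{remark}

\end{document}
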